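\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\dv}{div}

\title[Kinetic Cucker--Smale model with ill-prepared data]{The pressureless Euler limit of the kinetic Cucker--Smale model: ill-prepared data and the optimal rate}
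\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q70, 35B25}
\keywords{hydrodynamic limit, kinetic Cucker--Smale model, local alignment, pressureless Euler system, initial layer, Hellinger distance}

\begin{document}

\begin{abstract}
We study the kinetic Cucker--Smale model with a local alignment force of strength $1/\eps$. Figalli and Kang derived from it the pressureless Euler system with nonlocal alignment, with an error $O(\sqrt\eps)$, on bounded time intervals and for initial data that are already almost mono-kinetic. We prove the limit for data that are not prepared. It holds, in a class of global weak solutions that we construct, for every datum of finite energy whose velocity profiles have finite weighted Fisher information, and for a residual set of all data of finite energy. For smooth data we obtain the rate $O(\eps)$ and show that it is optimal. The results are uniform in time when the velocity gradient of the limit is bounded and integrable in time. Two examples show that weak convergence of the data is not enough, and that after the first singularity the limit need not be the sticky particle solution. The main tool is a weighted Hellinger distance, which controls the initial layer without any regularity of the local velocity.
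\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the hydrodynamic limit of the kinetic version of the flocking model of Cucker and Smale \cite{CS}, with the local alignment force introduced by Karper, Mellet and Trivisa \cite{KMT}. On $\T^d\times\R^d$, where $\T^d=\R^d/\mathbb Z^d$, the model reads
\begin{equation}\label{kin}
\begin{aligned}
&\partial_tf^\eps+v\cdot\nabla_xf^\eps+\nabla_v\cdot(L[f^\eps]f^\eps)+\frac1\eps\nabla_v\cdot\big((u^\eps-v)f^\eps\big)=0,\qquad f^\eps|_{t=0}=f_0^\eps,\\
&L[f^\eps]=\psi*j^\eps-(\psi*\rho^\eps)\,v,\qquad \rho^\eps=\int f^\eps\,dv,\qquad j^\eps=\rho^\eps u^\eps=\int vf^\eps\,dv .
\end{aligned}
\end{equation}
The total mass is one. The communication weight $\psi$ is Lipschitz and even, and $\psi_m:=\min\psi>0$. As $\eps\to0$ one expects $f^\eps$ to approach the mono-kinetic distribution $\delta_{v=u}\otimes\rho$, where
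\begin{equation}\label{PE}
\begin{aligned}
&\partial_t\rho+\nabla\cdot(\rho u)=0,\qquad \partial_tu+u\cdot\nabla u=\cA[\rho,u],\qquad(\rho,u)|_{t=0}=(\rho_0,u_0),\\
&\cA[\rho,u](x):=\int_{\T^d}\psi(x-y)\big(u(y)-u(x)\big)\rho(y)\,dy .
\end{aligned}
\end{equation}
We measure the macroscopic error and the thermal energy by
\[
\cE^\eps(t):=\int_{\T^d}\rho^\eps|u^\eps-u|^2\,dx+W_2^2(\rho^\eps,\rho),\qquad
\Theta^\eps(t):=\int_{\T^d\times\R^d}|v-u^\eps|^2f^\eps\,dv\,dx ,
\]
where $W_2$ is the $2$-Wasserstein distance.

Following work of Kang and Vasseur \cite{KV}, Figalli and Kang \cite{FK} proved that $\cE^\eps\le C\eps$ on a bounded interval on which \eqref{PE} has a smooth solution. They assume that the data are well prepared:
\begin{equation}\label{WP}
\int|v|^2f_0^\eps-\int\rho_0|u_0|^2=O(\eps),\qquad \|\rho_0^\eps-\rho_0\|_{L^1}+\|u_0^\eps-u_0\|_{L^\infty}=O(\eps).
\end{equation}
Their theorem has been extended to confinement and interaction potentials by Carrillo, Choi and Jung \cite{CCJ}, and to nonlinear alignment by Black and Tan \cite{BT}. Shvydkoy \cite{Sbook,SEA} treated vacuum and general averaging protocols, with a mollified local alignment. Chertock, Shvydkoy and Teolis \cite{CST} described the profile with which $f^\eps$ concentrates, assuming bounds on the derivatives of $u^\eps$ that are uniform in $\eps$. All these results concern data that become mono-kinetic as $\eps\to0$. For instance, \eqref{WP} forces $\Theta^\eps(0)=O(\eps)$, so it excludes every datum that does not depend on $\eps$. To our knowledge, the limit has not been justified for any such datum.

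Our purpose is to show that the local alignment itself produces the mono-kinetic structure. For a large class of data of order-one thermal energy we prove that $\cE^\eps\to0$ uniformly in time (Theorem \ref{thm1}). For smooth data we prove
\[
\cE^\eps(t)\le C\eps^2,\qquad \Theta^\eps(t)\le C\big(e^{-2t/\eps}+\eps^2\big),
\]
and the first bound is optimal (Theorem \ref{thm2}). Both theorems hold for all $t\ge0$ if $\|\nabla u(t)\|_{L^\infty}$ is bounded and integrable on $[0,\infty)$.

The difficulty lies in the initial layer. The energy inequality gives $\int_0^\infty\Theta^\eps dt\le C\eps$, but it does not say what becomes of the thermal energy. Part of it may turn into oscillations of $u^\eps$ at the scale $\eps$, which the local alignment does not damp. This does happen for some families of data (Proposition \ref{prop-shear}). To rule it out we compare $f^\eps$ with a smooth profile in a strong norm, although $u^\eps$ is not known to be regular, or even bounded. We rescale the velocity by $e^{-t/\eps}$ and use a weighted Hellinger distance. The stiff term is then bounded by this distance separately at each point $x$, including near vacuum (Lemma \ref{lem-fibre}). The resulting Gronwall inequality loses a factor $e^{Ct/\eps}$. To reach the optimal rate we absorb this loss with an approximate solution of high order.

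Rescalings of the velocity were used for flocking models in \cite{RT,CTY,CST}. The comparison argument is related to the weak--strong uniqueness principle of Jabin and Wang \cite{JW}, which uses the relative entropy for Vlasov equations with bounded forces. The use of approximate solutions of high order is classical in hydrodynamic limits, see \cite{Caf}.

Our results stop at the first singularity of \eqref{PE}. For one-dimensional granular gases, Jabin and Rey \cite{JR} proved convergence to the sticky particle solution for all times. We show in Proposition \ref{prop-shock} that the corresponding statement for \eqref{kin} is false.

The paper is organized as follows. Section \ref{sec2} fixes the notions of solution. Section \ref{sec3} states the results and introduces the rescaled equation. Section \ref{sec4} contains two structural lemmas, one for the initial layer and one for later times. The two theorems are proved in Sections \ref{sec5} and \ref{sec6}, and the examples are given in Section \ref{sec7}. The Appendix contains the existence proof.

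\section{Solutions of the kinetic model and of the limit system}\label{sec2}

Let $\omega(v)=1+|v|^2$. We write $L^p_\omega$ for the $L^p$ space of the measure $\omega\,dv\,dx$, or of $\omega\,dv$ for functions of the velocity alone. Let $\cP$ be the set of probability densities in $L^1_\omega(\T^d\times\R^d)$. For a vector field $b$ on the phase space, set
\[
\cT_bg:=\partial_tg+b\cdot\nabla g+\tfrac12(\dv b)\,g .
\]

\subsection{Weak solutions to \eqref{kin}}
We set $u^\eps=0$ where $\rho^\eps=0$. Equation \eqref{kin} is the continuity equation of the field
\[
b=(v,B),\qquad B=L[f^\eps]+\frac{u^\eps-v}\eps,\qquad \dv b=-d\Big(\frac1\eps+\psi*\rho^\eps\Big).
\]

\begin{definition}
A \emph{weak solution} is a narrowly continuous curve $f^\eps:[0,\infty)\to\cP$, with locally bounded energy, that solves \eqref{kin} in the sense of distributions. It is \emph{admissible} if there is a weakly continuous curve $q:[0,\infty)\to L^2(\T^d\times\R^d)$ such that
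\begin{equation}\label{adm}
q(0)=\sqrt{f_0^\eps},\qquad |q|\le\sqrt{f^\eps},\qquad \frac d{dt}\int qg=\int q\,\cT_bg\quad\text{for all }g\in C_c^1 .
\end{equation}
\end{definition}

The equation in \eqref{adm} is the one that the chain rule gives for $\sqrt{f^\eps}$. A solution transported by a locally Lipschitz flow is therefore admissible, with $q=\sqrt{f^\eps}$. We allow the inequality $|q|\le\sqrt{f^\eps}$ because it survives weak limits.

\begin{proposition}\label{prop-ex}
For every $\eps>0$ and $f_0^\eps\in\cP$ there is a global admissible solution of \eqref{kin}.
\end{proposition}

The proof is given in the Appendix. We next record some properties of all weak solutions. Since $\rho^\eps|u^\eps|^2\le\int|v|^2f^\eps dv$, the integral $\int|b|^2f^\eps$ is locally bounded in time. By a cut-off in $v$, the identity $\frac d{dt}\int gf^\eps=\int(\partial_tg+b\cdot\nabla g)f^\eps$ extends to locally Lipschitz $g$ with
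\[
|g|+|\partial_tg|+|v||\nabla_xg|\le C\omega,\qquad |\nabla_vg|\le C\sqrt\omega .
\]
Likewise \eqref{adm} extends to $C^1$ functions that decay rapidly in $v$ together with their first derivatives. In particular the total momentum is conserved. Moreover,
\begin{equation}\label{convex}
t\mapsto\int\Psi(v)f^\eps(t)\quad\text{is nonincreasing if $\Psi\in C^1$ is convex and }|\nabla\Psi|\le C\sqrt\omega .
\end{equation}
Indeed, $\int\nabla\Psi(v)\cdot(u^\eps-v)f^\eps\le\int(\Psi(u^\eps)-\Psi(v))f^\eps\le0$ by Jensen's inequality. The nonlocal term is nonpositive by symmetrization and the monotonicity of $\nabla\Psi$.

Finally, by the superposition principle \cite[Theorem 8.2.1]{AGS}, there is a random absolutely continuous curve $(X,V)$ such that $(X_t,V_t)$ has law $f^\eps(t)$ for every $t$, and
\begin{equation}\label{super}
\dot X=V,\qquad\dot V=B(t,X,V).
\end{equation}

\subsection{Classical solutions to \eqref{PE}}\label{sec-cl}
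Let $0<T\le\infty$. In Theorems \ref{thm1} and \ref{thm2}, $(\rho,u)$ is a solution of \eqref{PE} with $u\in C^1([0,T)\times\T^d)$, and $\rho(t)$ is the push-forward of a probability density $\rho_0$ by the flow of $u$. Vacuum is allowed. We assume that
\begin{equation}\label{Lam}
\ell(t):=\|\nabla u(t)\|_{L^\infty}\ \text{ is bounded on }[0,T),\qquad\Lambda:=\int_0^T\ell(t)\,dt<\infty .
\end{equation}
This covers the local solutions used in \cite{FK}. It also covers global flocking solutions. For example, if $d=1$ and the data are smooth with $u_0'+\psi*\rho_0>0$, then the solution is global and $\ell$ decays exponentially, see \cite{CCTT,ST}.

\section{Main results and preliminaries}\label{sec3}

\subsection{Main results}
Let $\cP(\rho_0,u_0)$ be the set of all $f_0\in\cP$ with $\int f_0\,dv=\rho_0$ and $\int vf_0\,dv=\rho_0u_0$. It is closed in $L^1_\omega$. Our only regularity assumption on the datum is
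\begin{equation}\label{Fish}
(1+|v|^2)\,\nabla_v\sqrt{f_0(x,\cdot)}\in L^2(\R^d)\qquad\text{for a.e. }x\in\T^d .
\end{equation}
It asks for no regularity of $f_0$ in $x$, and for no bound on this norm as a function of $x$.

\begin{theorem}\label{thm1}
Let $(\rho,u)$ be as in Section \ref{sec-cl}, and let $f_0\in\cP(\rho_0,u_0)$ satisfy \eqref{Fish}. Let $f_0^\eps\in\cP$ converge to $f_0$ in $L^1_\omega$. If $T=\infty$, assume also that $f_0^\eps$ and $f_0$ have the same total momentum. Then any admissible solutions $f^\eps$ of \eqref{kin} satisfy
\begin{equation}\label{concl}
\lim_{\eps\to0}\ \sup_{0\le t<T}\Big(\cE^\eps(t)+\big|\Theta^\eps(t)-e^{-2t/\eps}\Theta^\eps(0)\big|\Big)=0 .
\end{equation}
\end{theorem}

Since $u$ is Lipschitz, $W_2^2(f^\eps,\delta_{v=u}\otimes\rho)\le C(\cE^\eps+\Theta^\eps)$. Thus $f^\eps(t)$ converges to the mono-kinetic distribution in $W_2$, uniformly on $[\delta,T)$ for every $\delta>0$.

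\begin{corollary}\label{cor}
The data $f_0$ for which the conclusion of Theorem \ref{thm1} holds form a dense $G_\delta$ subset of $\cP(\rho_0,u_0)$.
\end{corollary}

For the rate we consider data of the form
\begin{equation}\label{data}
f_0^\eps(x,v)=\sigma^{-d}H_0\Big(x,\frac{v-u_0(x)}\sigma\Big)^2,\qquad0<\sigma\le1 .
\end{equation}
Here $u_0$ is smooth, $H_0\ge0$ belongs to $C^\infty(\T^d;\mathcal S(\R^d))$, with $\mathcal S$ the Schwartz class, and
\[
\int H_0^2\,d\xi=\rho_0>0,\qquad\int\xi H_0^2\,d\xi=0 .
\]
We put $P_0=\int\xi\otimes\xi\,H_0^2\,d\xi$. The case $\sigma=1$ is that of a fixed datum, such as a smooth local Maxwellian. The case $\sigma=\sqrt\eps$ is the regime \eqref{WP}.

\begin{theorem}\label{thm2}
Let $(\rho,u)$ be as in Section \ref{sec-cl}. There is a constant $C$, depending only on $\psi$, $H_0$ and $u$, such that for all $\eps,\sigma\in(0,1]$ every admissible solution with datum \eqref{data} satisfies
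\begin{equation}\label{rate}
\cE^\eps(t)\le C\eps^2,\qquad\Theta^\eps(t)\le C\big(\sigma^2e^{-2t/\eps}+\eps^2\big),\qquad0\le t<T .
\end{equation}
If $\sigma=1$ and $\dv P_0\not\equiv0$, then there are $c,t_0>0$ such that
\begin{equation}\label{lower}
\liminf_{\eps\to0}\eps^{-2}\cE^\eps(t)\ge c\qquad\text{for every }t\in(0,t_0].
\end{equation}
\end{theorem}

The next two results show which restrictions are needed.

\begin{proposition}\label{prop-shear}
Let $d\ge2$, $\psi\equiv1$ and $(\rho,u)=(1,0)$. There are $c,C>0$ such that, for all $\eps\le1/6$ and $\sigma\in(0,1]$, equation \eqref{kin} has a smooth admissible solution with
\[
\rho_0^\eps=1,\qquad u_0^\eps=0,\qquad\Theta^\eps(0)\le C\sigma^2,\qquad\cE^\eps(t)\ge c\,\sigma^2e^{-2t}\quad\text{for }t\ge\eps .
\]
\end{proposition}

For $\sigma=1$ the data in this example are Gaussian in $v$, with uniformly bounded and nondegenerate covariance, and they converge weakly. Hence strong convergence of $f_0^\eps$ cannot be replaced by weak convergence in Theorem \ref{thm1}. For $\sigma=\sqrt\eps$ they satisfy \eqref{WP}. Hence the bound $\cE^\eps\le C\eps$ of \cite{FK} is optimal under \eqref{WP} alone, and some regularity in $x$ is needed for \eqref{rate}.

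\begin{proposition}\label{prop-shock}
Let $d=1$ and $\psi\equiv1$. There are $\eta\in(0,1)$, a smooth even $\rho_0>0$, a smooth odd $u_0$, and bounded data $f_0^\eps$ satisfying \eqref{WP}, with the following properties.
\begin{enumerate}[\rm(i)]
\item The solution of \eqref{PE} is smooth for $t<\log2$. At $t=\log2$ its flow maps an interval of mass $1-\eta$ to the origin.
\item For any weak solutions $f^\eps$, no weak limit point of $\rho^\eps(\log4)$ has an atom of mass at least $1-\eta$ at the origin.
\end{enumerate}
\end{proposition}

In the sticky particle solution \cite{BG,LT}, trajectories that have met stay together. By symmetry, that solution has such an atom for all $t\ge\log2$. It is therefore not the limit of $f^\eps$.

\begin{remark}
Two questions are left open. We do not know whether \eqref{concl} holds for every $f_0\in\cP(\rho_0,u_0)$, rather than for a residual set containing all data that satisfy \eqref{Fish}. We also do not know whether Theorems \ref{thm1} and \ref{thm2} hold for weak solutions that are not admissible, if such solutions exist. Admissibility is used only in the initial layer. Under \eqref{WP} it is not needed, and the estimate of \cite{FK} follows from Lemma \ref{lem-stab}.
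\end{remark}

\subsection{The rescaled equation}\label{sec-mod}
Let $\bar u(t,x)$ be a $C^1$ vector field and let $\theta(t)=\sigma e^{-t/\eps}$. Given an admissible solution, define
\[
F(t,x,\xi)=\theta^df^\eps(t,x,\bar u+\theta\xi),\qquad Q(t,x,\xi)=\theta^{d/2}q(t,x,\bar u+\theta\xi),\qquad M=\frac{u^\eps-\bar u}\theta .
\]
Then $|Q|\le\sqrt F$, $\int F\,d\xi=\rho^\eps$ and $\int\xi F\,d\xi=\rho^\eps M$. In the variables $(x,\xi)$ the field $b$ becomes $c+(0,M/\eps)$, where
\begin{equation}\label{c}
\begin{aligned}
c&=\Big(\bar u+\theta\xi,\ -(\xi\cdot\nabla)\bar u-(\psi*\rho^\eps)\xi+\frac{\cR}\theta\Big),\qquad\dv c=-d\,\psi*\rho^\eps,\\
\cR&=\psi*j^\eps-\bar u\,\psi*\rho^\eps-\partial_t\bar u-\bar u\cdot\nabla\bar u .
\end{aligned}
\end{equation}
This follows by differentiating $\xi=(V-\bar u(t,X))/\theta$ along \eqref{super}: the term $\xi/\eps$ produced by $\dot\theta$ cancels the friction. Changing variables in the weak formulations, we get
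\begin{equation}\label{FQ}
\begin{aligned}
\frac d{dt}\int Fg&=\int F\Big(\partial_tg+c\cdot\nabla g+\frac1\eps M\cdot\nabla_\xi g\Big),\\
\frac d{dt}\int Qg&=\int Q\Big(\cT_cg+\frac1\eps M\cdot\nabla_\xi g\Big).
\end{aligned}
\end{equation}
From now on $\omega=1+|\xi|^2$ when we work in these variables.

\section{Structural lemmas}\label{sec4}

\subsection{Stability of the mono-kinetic solution}
Set
\[
\cK(t)^2:=\int|v-u|^2f^\eps=\int\rho^\eps|u^\eps-u|^2+\Theta^\eps,\qquad p:=\int vf_0^\eps-\int\rho_0u_0 .
\]
On bounded intervals, estimates of the following type are known \cite{FK,CC,Sbook}. We keep the nonlocal dissipation in order to obtain a constant that depends on $T$ only through $\Lambda$.

\begin{lemma}\label{lem-stab}
Let $f^\eps$ be any weak solution, and write $W(t)=W_2(\rho^\eps(t),\rho(t))$. For $0\le s\le t<T$,
\begin{align}
W(t)&\le e^\Lambda\Big(W(s)+\int_s^t\cK\Big),\label{stab1}\\
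\cK(t)+W(t)&\le C\big(\cK(s)+W(s)+(t-s)|p|\big),\label{stab2}
\end{align}
where $C$ depends only on $d$, $\psi$ and $\Lambda$.
\end{lemma}

\begin{proof}
Take $(X,V)$ as in \eqref{super}. Let $\bar X$ be the trajectory of $u$ that starts at time $s$ from a random point of law $\rho(s)$, optimally coupled with $X_s$. Lift both curves to $\R^d$ so that $|X_s-\bar X_s|$ is the distance on the torus. Then $Y(t)=(\E|X_t-\bar X_t|^2)^{1/2}$ satisfies
\begin{equation}\label{Y}
Y(s)=W(s),\qquad Y\ge W,\qquad Y'\le\cK+\ell Y .
\end{equation}
This gives \eqref{stab1}.

Let $w=v-u(t,x)$. Testing \eqref{kin} with $|w|^2/2$ yields
\[
\frac12(\cK^2)'=-\int w\cdot(w\cdot\nabla)u\,f^\eps-\frac{\Theta^\eps}\eps+\int w\cdot\big(L[f^\eps]-\cA[\rho,u]\big)f^\eps .
\]
With $w_*=v_*-u(t,y)$ we have
\[
L[f^\eps]-\cA[\rho,u]=\int\psi(x-y)(w_*-w)f^\eps(y,v_*)\,dv_*dy+\int\psi(x-y)\big(u(y)-u(x)\big)(\rho^\eps-\rho)(y)\,dy .
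\]
By symmetrization, the first term contributes at most $-\psi_m(\cK^2-|\int wf^\eps|^2)$. The function $y\mapsto\psi(x-y)(u(y)-u(x))$ is $C\ell$-Lipschitz on the torus, so the second term is bounded by $C\ell Y$. By conservation of momentum, $\int wf^\eps=p+\int u(\rho-\rho^\eps)$, and hence $|\int wf^\eps|^2\le\cK(|p|+\ell Y)$. Note that $\cK>0$, because $f^\eps(t)$ is a density. Dividing by $\cK$, we obtain
\[
\cK'\le(\ell-\psi_m)\cK+C\ell Y+\psi_m|p| .
\]
Together with \eqref{Y}, this gives $(\cK+\psi_mY)'\le C\ell\,(\cK+\psi_mY)+\psi_m|p|$. Now \eqref{stab2} follows from Gronwall's inequality.
\end{proof}

\subsection{The stiff term}
In this subsection $t$ and $x$ are fixed, and all functions depend on $\xi$ only. Let $F\in L^1_\omega$ be nonnegative, let $|Q|\le\sqrt F$, and let $H\in\mathcal S(\R^d)$. Put $r=\int F$, and let $M$ satisfy $rM=\int\xi F$. Define
\begin{equation}\label{defs}
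\begin{gathered}
h=F-2QH+H^2,\qquad D=\int\omega h,\qquad\mu_H=\int\xi H^2,\\
\cN=M\cdot\int\big(F\,\nabla\omega-2Q\,\nabla(\omega H)\big).
\end{gathered}
\end{equation}
Since $|Q|\le\sqrt F$,
\begin{equation}\label{h}
h\ge(Q-H)^2,\qquad h\ge(\sqrt F-|H|)^2,\qquad|F-H^2|\le\sqrt h\,(\sqrt F+|H|).
\end{equation}
So $D$ controls a weighted Hellinger distance between $F$ and $H^2$. We will see that $\cN/\eps$ is the contribution of the local alignment to the time derivative of $D$. Let $\cH$ be the Hilbert space with norm
\[
\|H\|_\cH^2=\int\omega H^2+\int|\nabla(\omega H)|^2 .
\]

\begin{lemma}\label{lem-fibre}
Let $K\ge1$. Assume that $\|H\|_\cH^2\le K$ and $\int H^2\ge1/K$, or that $H=0$. Then
\[
r|M|^2+|\cN|\le C_K\big(D+|\mu_H|^2\big),
\]
where $C_K$ depends only on $K$.
\end{lemma}

\begin{proof}
We always have $r|M|^2\le\int|\xi|^2F$ and $M\cdot\int F\nabla\omega=2r|M|^2$. This settles the case $H=0$. Let $H\ne0$.

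Suppose first that $r\le1/(4K)$. By \eqref{h}, $\sqrt D\ge\|H\|_{L^2}-\sqrt r\ge1/(2\sqrt K)$ and $r|M|^2\le2D+2K$. Also
\[
|\cN|\le2r|M|^2+2|M|\sqrt r\,\sqrt K\le3r|M|^2+K .
\]
The claim follows because $K\le4K^2D$.

Suppose now that $r>1/(4K)$. By \eqref{h},
\[
|rM-\mu_H|\le\int|\xi|\,|F-H^2|\le\sqrt D\,(\sqrt r+\sqrt K).
\]
Hence $\sqrt r\,|M|+|M|\le C_K(\sqrt D+|\mu_H|)$. An integration by parts gives $\int H\nabla(\omega H)=\mu_H$, so that
\[
\Big|\int Q\,\nabla(\omega H)\Big|\le|\mu_H|+\|Q-H\|_{L^2}\|\nabla(\omega H)\|_{L^2}\le|\mu_H|+\sqrt{KD}.
\]
These bounds prove the lemma.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec5}

In this section we use the variables of Section \ref{sec-mod} with $\bar u=u_0$ and $\sigma=1$. Let $G(x,\xi)=f_0(x,u_0(x)+\xi)$, so that $\int\xi G\,d\xi=0$ and $F(0)\to G$ in $L^1_\omega$. It suffices to argue along an arbitrary sequence $\eps\to0$.

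\subsection{The initial layer}

\begin{lemma}\label{lem-layer}
For every $\tau>0$, we have $\sup_{t\le\tau\eps}\|F(t)-G\|_{L^1_\omega}\to0$.
\end{lemma}

\begin{proof}
Throughout the proof $t\le\tau\eps$, so that $e^{-\tau}\le\theta\le1$. Constants may depend on $\tau$. The energy is nonincreasing, so $\int\omega F\le C$ and, by \eqref{c}, $|c|\le C\sqrt\omega$. Applying \eqref{convex} to the functions $(|v|-a)_+^2$, and using the convergence of the data, we also get
\[
\kappa(R):=\sup_\eps\ \sup_{t\le\tau\eps}\int_{|\xi|>R}\omega F\longrightarrow0\qquad\text{as }R\to\infty .
\]

\emph{Step 1: comparison with a profile independent of $t$ and $x$.}
Fix $H\in C_c^\infty(\R^d)$ and a smooth function $\zeta(x)\ge0$. Let $D(t,x)$ and $\cN(t,x)$ be given by \eqref{defs}. Let $\chi$ be a smooth cut-off function equal to $1$ on the unit ball. Test the equation for $F$ in \eqref{FQ} with $\zeta\,\omega\,\chi(\xi/R)$. The terms containing $c$ contribute at most $C_R\eps$. Removing the cut-off from the other terms costs at most $C(\kappa(R)+\sqrt{\kappa(R)})$, because
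\[
\int_{|\xi|>R}|M||\xi|F\le\Big(\int\rho^\eps|M|^2\Big)^{1/2}\kappa(R)^{1/2}\le C\kappa(R)^{1/2}.
\]
Letting $\eps\to0$ and then $R\to\infty$, we find that, uniformly in $t$,
\[
\int\zeta\omega F(t)-\int\zeta\omega F(0)=\frac1\eps\int_0^t\!\!\int\zeta F\,M\cdot\nabla\omega+o(1).
\]
Testing the equation for $Q$ with $\zeta\omega H$ gives
\[
\int\zeta\omega HQ(t)-\int\zeta\omega HQ(0)=\frac1\eps\int_0^t\!\!\int\zeta Q\,M\cdot\nabla(\omega H)+O(\eps).
\]
Therefore
\[
\int\zeta D(t)\,dx=\int\zeta D(0)\,dx+\frac1\eps\int_0^t\!\!\int\zeta\cN\,dx\,ds+o(1).
\]
We have $Q(0)=\sqrt{F(0)}\to\sqrt G$ in $L^2_\omega$. By Lemma \ref{lem-fibre} and Gronwall's inequality,
\begin{equation}\label{local}
\limsup_{\eps\to0}\ \sup_{t\le\tau\eps}\int\zeta D(t)\,dx\le e^{C_K\tau}\int\zeta\,\delta_H\,dx,\qquad
\delta_H(x):=\|\sqrt{G(x,\cdot)}-H\|_{L^2_\omega}^2+|\mu_H|^2 .
\end{equation}
Here $K$ is any number for which $H$ satisfies the hypothesis of Lemma \ref{lem-fibre}.

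\emph{Step 2: choice of the profile at each point.}
Take any times $t_\eps\le\tau\eps$, and let
\[
g_\eps(x)=\|\sqrt{F(t_\eps,x,\cdot)}-\sqrt{G(x,\cdot)}\|_{L^2_\omega}^2 .
\]
These functions are bounded in $L^1(\T^d)$. Let $\nu$ be a weak limit point of the measures $g_\eps\,dx$. By \eqref{h}, $g_\eps\le2D(t_\eps)+2\delta_H$. Since $\zeta$ is arbitrary in \eqref{local},
\[
\nu\le4e^{C_K\tau}\,\delta_H(x)\,dx\qquad\text{for every }H\in C_c^\infty(\R^d).
\]
Thus $\nu$ has a density. Outside one null set, this density is at most $4e^{C_K\tau}\delta_H(x)$ for all $H$ in a countable family of $C_c^\infty$ functions that contains $0$ and is dense in $\cH$.

If $\rho_0(x)=0$, then $\delta_0(x)=0$. If $\rho_0(x)>0$, then by \eqref{Fish} we may assume that $\sqrt{G(x,\cdot)}$ is a nonzero element of $\cH$. Choose $H_n$ in the family converging to it. A single $K$ works for all large $n$, and $\delta_{H_n}(x)\to0$ because $\int\xi G\,d\xi=0$. Hence $\nu=0$, that is, $\sqrt{F(t_\eps)}\to\sqrt G$ in $L^2_\omega$. The lemma follows from the Cauchy--Schwarz inequality.
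\end{proof}

\subsection{Proof of \eqref{concl}}
Fix $\tau>0$. Lemma \ref{lem-layer} implies that
\begin{equation}\label{Mzero}
\sup_{t\le\tau\eps}\int\rho^\eps|M|^2\,dx\to0 .
\end{equation}
Indeed, along any choice of times and a subsequence, $\rho^\eps|M|^2=|\int\xi F\,d\xi|^2/\rho^\eps\to0$ a.e. on $\{\rho_0>0\}$. Moreover $\rho^\eps|M|^2\le\int|\xi|^2F\,d\xi$, and this bound converges in $L^1(\T^d)$ to a function that vanishes on $\{\rho_0=0\}$. So \eqref{Mzero} follows by dominated convergence.

Now $u^\eps-u=\theta M+(u_0-u)$ and $\Theta^\eps=\theta^2(\int|\xi|^2F-\int\rho^\eps|M|^2)$. In the layer, $u\to u_0$ uniformly, and both $\rho^\eps$ and $\rho$ tend to $\rho_0$ in $W_2$. Hence, uniformly for $t\le\tau\eps$,
\[
\cE^\eps(t)\to0,\qquad\Theta^\eps(t)=e^{-2t/\eps}\int|\xi|^2G+o(1).
\]
We apply \eqref{stab2} with $s=\tau\eps$. The term containing $p$ tends to zero if $T<\infty$, and vanishes if $T=\infty$. We get
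\[
\limsup_{\eps\to0}\ \sup_{\tau\eps\le t<T}\big(\cE^\eps(t)+\Theta^\eps(t)\big)\le Ce^{-2\tau},
\]
with $C$ independent of $\tau$. Thus the upper limit of the supremum in \eqref{concl} is at most $Ce^{-2\tau}$. Letting $\tau\to\infty$ finishes the proof. \qed

\subsection{Proof of Corollary \ref{cor}}
For $a>0$, let $\Xi_a(f_0)$ be the largest value, in the sense of a supremum, of the quantity under the limit in \eqref{concl}. It is taken over all $\eps<a$ and all admissible solutions with $\|f_0^\eps-f_0\|_{L^1_\omega}<a$, and with $p=0$ if $T=\infty$. The function $\Xi=\inf_a\Xi_a$ is upper semicontinuous on $\cP(\rho_0,u_0)$. The conclusion of Theorem \ref{thm1} holds exactly on $\{\Xi=0\}$, which is therefore a $G_\delta$ set.

It remains to see that the data satisfying \eqref{Fish} are dense. Given $f_0$, move, for each $x$, the mass of $f_0(x,\cdot)$ in $\{|v|>R\}$ to its barycenter. This gives a compactly supported measure $m_x$. Convolve it with $\chi^2$, where $\chi\in C_c^\infty$ is even and $\int\chi^2=1$. Both operations preserve $\rho_0$ and $u_0$. The result satisfies \eqref{Fish}, because $|\nabla\sqrt{m_x*\chi^2}|^2\le m_x*|\nabla\chi|^2$. By Jensen's inequality the first operation does not increase the energy of the moved mass. Hence the result tends to $f_0$ in $L^1_\omega$ as $R\to\infty$ and the support of $\chi$ shrinks. \qed

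\section{Proof of Theorem \ref{thm2}}\label{sec6}

For the data \eqref{data} we have $p=0$, $W(0)=0$ and $\cK(0)\le C\sigma$. So \eqref{rate} follows from Lemma \ref{lem-stab} if $\sigma\le\eps$, or if $\eps$ is bounded away from zero. We may therefore assume that $\eps$ is small and $\sigma>\eps$. The layer is now the interval $[0,t_\eps]$, where
\[
t_\eps=\eps\log(\sigma/\eps)\le\eps\log(1/\eps).
\]
On this interval $\eps\le\theta\le1$, and $\theta(t_\eps)=\eps$. All constants below are independent of $\eps$ and $\sigma$.

\subsection{An approximate solution}
To a pair $U=(\bar u,H)$ we associate
\[
\bar\rho=\int H^2d\xi,\qquad\mu=\int\xi H^2d\xi,\qquad\bar P=\int\xi\otimes\xi\,H^2d\xi,
\]
the field
\[
\bar c=\Big(\bar u+\theta\xi,\ -(\xi\cdot\nabla)\bar u-(\psi*\bar\rho)\xi+\theta\,\frac{\dv\bar P}{\bar\rho}\Big),
\]
and the residuals
\[
S_1=\partial_t\bar u+\bar u\cdot\nabla\bar u-\cA[\bar\rho,\bar u]+\theta^2\frac{\dv\bar P}{\bar\rho},\qquad S_2=\cT_{\bar c}H .
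\]
The system $S_1=S_2=0$ is the rescaled equation with $\bar u=u^\eps$. It contains no factor $1/\eps$, but it loses derivatives, so we solve it only approximately. Let $U_0=(u_0,H_0)$ and
\[
|U|_k=\|\bar u\|_{C^k}+\max_{|\alpha|+|\beta|\le k}\ \sup_{x,\xi}\,(1+|\xi|)^k|\partial_x^\alpha\partial_\xi^\beta H| .
\]

\begin{lemma}\label{lem-app}
For every $N\ge1$ there are $t_N>0$, independent of $\eps$ and $\sigma$, and a smooth pair $U$ on $[0,t_N]$ with $\bar\rho\ge\frac12\min\rho_0$, such that for all $k$
\[
|U(t)-U_0|_k\le C_{N,k}\,t,\qquad|(S_1,S_2)(t)|_k\le C_{N,k}\,t^N,\qquad\|\mu(t)\|_{L^\infty}\le C_N\,t^N .
\]
\end{lemma}

\begin{proof}
Write $(S_1,S_2)=\partial_tU-\cG(\theta,U)$. The operator $\cG$ is built from derivatives, products, multiplication by $\xi$, moments in $\xi$, convolution with $\psi$ and division by $\bar\rho$. Hence for each $k$ there is $k'$ such that
\[
|\cG(\theta,U)|_k\le C,\qquad|\cG(\theta,U)-\cG(\theta,\tilde U)|_k\le C|U-\tilde U|_{k'} .
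\]
These bounds hold uniformly in $\theta\in[0,1]$, on sets that are bounded for $|\cdot|_{k'}$ and on which $\bar\rho\ge\frac12\min\rho_0$. Define
\[
U^0=U_0,\qquad U^{n+1}(t)=U_0+\int_0^t\cG(\theta(s),U^n(s))\,ds .
\]
By induction on $n$, there is an interval $[0,t_n]$, independent of $\eps$ and $\sigma$, on which $U^0,\dots,U^n$ satisfy the lower bound on $\bar\rho$ and $|U^n-U^{n-1}|_k\le C_{n,k}t^n$ for all $k$. Take $U=U^N$. Its residual is $\cG(\theta,U^{N-1})-\cG(\theta,U^N)$, which gives the first two estimates.

Next, $\partial_tH^2+\dv(\bar cH^2)=2HS_2$. Multiply by $\xi$ and integrate in $\xi$. The two terms $\theta\dv\bar P$ cancel, and we are left with
\[
\partial_t\mu+\bar u\cdot\nabla\mu+(\dv\bar u+\psi*\bar\rho)\mu+(\mu\cdot\nabla)\bar u=2\int\xi HS_2\,d\xi,\qquad\mu(0)=0 .
\]
Integrating along the characteristics of $\bar u$ gives the last estimate.
\end{proof}

\subsection{The estimate in the layer}
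Take $U$ from Lemma \ref{lem-app}, with $N$ to be chosen, and define $F,Q,M$ with this $\bar u$. We denote by $C_0$ constants that do \emph{not} depend on $N$. Our estimates involve a fixed finite number of the norms $|U|_k$. Once $N$ is fixed and $\eps$ is small enough, we have $t_\eps<\min\{t_N,T\}$, each of these norms is at most $|U_0|_k+1$ on $[0,t_\eps]$, and $\|S_1\|_{L^\infty}\le1$. In particular, Lemma \ref{lem-fibre} applies to $H(t,x,\cdot)$ with a constant $K$ independent of $N$.

Let $\cD(t)=\int D\,dx=\int\omega h$, with the notation \eqref{defs}. Then $\cD(0)=0$. Test the equations \eqref{FQ} with $\omega$ and with $\omega H$ respectively, and use the identity
\[
\frac d{dt}\int\omega H^2=\int\big(2\omega H\,\cT_cH+H^2\,c\cdot\nabla\omega\big).
\]
We obtain
\begin{equation}\label{Dprime}
\cD'=\int h\,c\cdot\nabla\omega-2\int\omega(Q-H)\,\cT_cH+\frac1\eps\int\cN\,dx .
\end{equation}
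By the definition of $S_1$,
\[
\cR=\psi*(j^\eps-\bar\rho\bar u)-\bar u\,\psi*(\rho^\eps-\bar\rho)-S_1+\theta^2\frac{\dv\bar P}{\bar\rho}.
\]
The energy of $f^\eps$ is bounded, so $|\cR|\le C_0$. Since $\theta\ge\eps$, it follows that $|c\cdot\nabla\omega|\le C_0\,\omega/\eps$. The first term in \eqref{Dprime} is thus at most $C_0\cD/\eps$.

For the second term, we note that
\[
c-\bar c=\Big(0,\ -\big(\psi*(\rho^\eps-\bar\rho)\big)\xi+\frac1\theta\big[\psi*(j^\eps-\bar\rho\bar u)-\bar u\,\psi*(\rho^\eps-\bar\rho)-S_1\big]\Big).
\]
By \eqref{h} and $\int F=1$,
\[
\|\rho^\eps-\bar\rho\|_{L^1}+\|j^\eps-\bar\rho\bar u\|_{L^1}\le C_0\int\sqrt\omega\,|F-H^2|+\|\mu\|_{L^\infty}\le C_0\sqrt\cD+\|\mu\|_{L^\infty}.
\]
Since $\cT_cH=S_2+(c-\bar c)\cdot\nabla H+\frac12H\dv(c-\bar c)$, we deduce that
\[
\|\cT_cH\|_{L^2_\omega}\le\frac{C_0}\eps\big(\sqrt\cD+C_Nt^N\big).
\]
Also $\|Q-H\|_{L^2_\omega}\le\sqrt\cD$. The third term in \eqref{Dprime} is bounded by Lemma \ref{lem-fibre}. Altogether,
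\[
\cD'\le\frac{C_0}\eps\big(\cD+C_Nt^{2N}\big),\qquad\text{hence}\qquad\sup_{t\le t_\eps}\cD(t)\le C_N\,\eps^{-C_0}\big(\eps\log(1/\eps)\big)^{2N}.
\]
We now fix $N$ with $2N>C_0+2$. For small $\eps$ we then have $\cD+\|\mu\|_{L^\infty}^2\le\eps^2$ in the layer. By Lemma \ref{lem-fibre} and \eqref{h},
\begin{equation}\label{inlayer}
\int\rho^\eps|M|^2\le C\eps^2,\qquad\int\omega F\le C,\qquad\|F-H^2\|_{L^1_\omega}\le C\eps\qquad\text{on }[0,t_\eps].
\end{equation}

\subsection{Proof of \eqref{rate}}
The difference $z=\bar u-u$ vanishes at $t=0$ and solves
\[
\partial_tz+\bar u\cdot\nabla z=-(z\cdot\nabla)u+\cA[\bar\rho,\bar u]-\cA[\rho,u]-\theta^2\frac{\dv\bar P}{\bar\rho}+S_1 .
\]
We have $z=O(t)$, and both alignment terms are equal to $\cA[\rho_0,u_0]+O(t)$. So the right-hand side is $O(t+\theta^2)$, and
\[
\|z(t)\|_{L^\infty}\le C(t_\eps^2+\eps)\le C\eps\qquad\text{for }t\le t_\eps .
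\]
Recall that $u^\eps-u=\theta M+z$ and $v-u=\theta\xi+z$. By \eqref{inlayer},
\[
\int\rho^\eps|u^\eps-u|^2\le C\eps^2,\qquad\cK(t)\le C\theta(t)\qquad\text{for }t\le t_\eps .
\]
Then \eqref{stab1} gives $W(t)\le C\int_0^t\theta\le C\eps$. This proves \eqref{rate} on $[0,t_\eps]$. At the end of the layer $\cK(t_\eps)+W(t_\eps)\le C\eps$. Applying \eqref{stab2} with $s=t_\eps$ and $p=0$, we obtain \eqref{rate} on $[t_\eps,T)$. \qed

\subsection{Proof of \eqref{lower}}
Since $\dv P_0\not\equiv0$, there is a smooth vector field $\varphi$ with $\int\nabla\varphi:P_0\,dx=2$. Let $\Delta(t)=\int\varphi\cdot(\rho^\eps u^\eps-\rho u)\,dx$ and $P^\eps=\int(v-u^\eps)\otimes(v-u^\eps)f^\eps dv$. Then $\Delta(0)=0$ and
\begin{align*}
\Delta'=\int\nabla\varphi:P^\eps&+\int\nabla\varphi:(\rho^\eps u^\eps\otimes u^\eps-\rho u\otimes u)\\
&+\int\varphi\cdot\big(\rho^\eps\cA[\rho^\eps,u^\eps]-\rho\,\cA[\rho,u]\big).
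\end{align*}
In the last two integrals, first replace $u^\eps$ by $u$ and then $\rho^\eps$ by $\rho$. Since $\varphi$, $\nabla\varphi$, $u$ and $\psi$ are Lipschitz, the error is $O(\sqrt{\cE^\eps}+\cE^\eps)=O(\eps)$. In the same way, $|\Delta|\le C\sqrt{\cE^\eps}$.

In the layer, $P^\eps=\theta^2(\int\xi\otimes\xi F\,d\xi-\rho^\eps M\otimes M)$. By \eqref{inlayer} and Lemma \ref{lem-app}, $\theta^{-2}P^\eps\to P_0$ in $L^1(\T^d)$, uniformly on $[0,t_\eps]$. After the layer, $\|P^\eps\|_{L^1}\le C\eps^2$ by \eqref{rate}. As $\int_0^{t_\eps}\theta^2dt=\frac\eps2(1-\eps^2)$, for every fixed $t>0$ we get
\[
C\sqrt{\cE^\eps(t)}\ge\Delta(t)\ge\eps\big(1-Ct-o(1)\big).
\]
This proves \eqref{lower}. \qed

\section{Two examples}\label{sec7}

In both examples $\psi\equiv1$ and the total momentum is zero, so that $L[f^\eps]=-v$.

\subsection{Proof of Proposition \ref{prop-shear}}
Let $\lambda=1+1/\eps$. Choose $k\in2\pi\mathbb N$ with $1\le k\sigma/\lambda\le2$, and put
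\[
\beta(t)=\frac{k\sigma}\lambda(1-e^{-\lambda t}),\qquad a(t)=e^{-\lambda t}\beta(t)e^{-\beta(t)^2/2}.
\]
Let $\alpha\ge0$ be the solution of the linear Volterra equation
\begin{equation}\label{volt}
\alpha(t)=a(t)+\frac1\eps\int_0^te^{-\lambda(t-s)}e^{-(\beta(t)-\beta(s))^2/2}\alpha(s)\,ds,
\end{equation}
and let $m(t,x)=-\sigma\alpha(t)\cos(kx_1)\,e_2$. Take $X(0)$ uniform on $\T^d$ and an independent standard Gaussian vector $Z$. Define $f^\eps(t)$ as the law of the solution of
\[
\dot X=V,\qquad\dot V=-\lambda V+\frac1\eps m(t,X),\qquad V(0)=\sigma\big(Z+Z_1\sin(kX_1(0))\,e_2\big).
\]
For fixed $Z$, the map $X(0)\mapsto X(t)$ is a shear followed by a translation. Hence $X(t)$ is uniform and independent of $Z$. Moreover $kX_1(s)=kX_1(t)-(\beta(t)-\beta(s))Z_1$. It follows that
\begin{align*}
\E\big[Z_1\sin(kX_1(0))\,\big|\,X(t)=x\big]&=-\beta(t)e^{-\beta(t)^2/2}\cos(kx_1),\\
\E\big[\cos(kX_1(s))\,\big|\,X(t)=x\big]&=e^{-(\beta(t)-\beta(s))^2/2}\cos(kx_1).
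\end{align*}
By Duhamel's formula for $V$ and \eqref{volt}, $\E[V(t)\,|\,X(t)=x]=m(t,x)$. So $\rho^\eps=1$ and $u^\eps=m$, and $f^\eps$ solves \eqref{kin}. It is transported by a smooth flow, hence admissible. We have $u_0^\eps=0$, $\Theta^\eps(0)\le C\sigma^2$ and $\cE^\eps=\sigma^2\alpha^2/2$.

It remains to bound $\alpha$ from below. The Gaussian factor in \eqref{volt} is at least $\gamma(s)=\exp(-2e^{-2\lambda s})$. Let $J(t)=\frac1\eps\int_0^te^{-\lambda(t-s)}\gamma(s)\alpha(s)\,ds$. Then $\alpha\ge J+a$, and so
\[
J'\ge-\Big(1+\frac{1-\gamma}\eps\Big)J+\frac\gamma\eps\,a .
\]
Here $\int_0^\infty(1-\gamma)\,ds\le\eps$, $\gamma\ge e^{-2}$, and $a\ge c$ on $[\eps/2,\eps]$. Hence $\alpha(t)\ge J(t)\ge ce^{-t}$ for $t\ge\eps$. \qed

\subsection{Proof of Proposition \ref{prop-shock}}
Identify $\T$ with $[-\frac12,\frac12)$, and let $I=[-\frac18,\frac18]$. Choose a smooth odd $u_0$ with $u_0=-2x$ on $I$, $u_0'\ge-2$ and $|u_0|\le\frac12$. For small $\eta$, choose a smooth even probability density $\rho_0>0$ with
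\[
\int_I\rho_0=1-\eta,\qquad\int\rho_0u_0^2\ge\frac1{100}.
\]
This is possible because the average of $u_0^2$ over $I$ is $\frac1{48}$. Let $f_0^\eps(x,\cdot)$ be $\rho_0(x)$ times the uniform density on the interval of radius $\eps^5$ around $u_0(x)$. Then \eqref{WP} holds. In the time variable $s=1-e^{-t}$, the flow of \eqref{PE} is $x+su_0(x)$. This proves (i). The times $t=\log2$ and $t=\log4$ correspond to $s=\frac12$ and $s=\frac34$.

Take $(X,V)$ as in \eqref{super} and set $\tilde V=e^tV$. From now on primes denote derivatives in $s\in[0,\frac34]$, and constants do not depend on $\eta$. We have
\[
X'=\tilde V,\qquad\tilde V'=\nu\big(\E[\tilde V|X]-\tilde V\big),\qquad\nu=\frac1{\eps(1-s)}\le\frac4\eps .
\]
As in \eqref{convex}, $\E(|\tilde V|-1)_+^2$ is nonincreasing, so $|\tilde V|\le1$ for small $\eps$. Let $\vartheta=\E(\tilde V-\E[\tilde V|X])^2$. If $U$ is a Lipschitz solution of $\partial_sU+U\partial_xU=0$ and $w=\tilde V-U(s,X)$, then
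\begin{equation}\label{burg}
(\E\tilde V^2)'=-2\nu\vartheta,\qquad(\E w^2)'=-2\,\E[w^2\,\partial_xU(s,X)]-2\nu\vartheta .
\end{equation}

\emph{Step 1: the particles cross the focus.}
Let $\delta=\eps^2$ and $s_\pm=\frac12\pm\delta$. The solution $U$ with $U(0)=u_0$ satisfies $\partial_xU\ge-2/(1-2s)$. By \eqref{burg},
\[
\big((1-2s)^2\E w^2\big)'\le-2(1-2s)^2\nu\vartheta,\qquad\text{so that}\qquad\int_0^{s_-}\nu\vartheta\,ds\le\frac{\eps^{10}}{\delta^2}=\eps^6 .
\]
Hence $\|\tilde V_s-\tilde V_0\|_{L^2}\le\int_0^s\nu\sqrt\vartheta\le C\eps^{5/2}$ for $s\le s_-$. On $[s_-,s_+]$ we use only $|\tilde V'|\le8/\eps$. At time $s_+$ this gives
\begin{equation}\label{cross}
\|\tilde V-u_0(X_0)\|_{L^2}\le C\eps,\qquad\|X-X_0-s_+u_0(X_0)\|_{L^2}\le C\eps^{5/2}=o(\delta).
\end{equation}
If $X_0\in I$, then $X_0+s_+u_0(X_0)=\delta u_0(X_0)$ and $|u_0(X_0)|\le\frac14$.

\emph{Step 2: little energy is lost afterwards.}
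For $a=s-\frac12\in[\delta,\frac14]$ we use the periodic rarefaction wave
\[
U=\frac xa\quad\text{for }|x|\le\frac a4,\qquad U=\frac{\operatorname{sgn}x-2x}{4-2a}\quad\text{for }\frac a4\le|x|\le\frac12 .
\]
It satisfies $|U|\le\frac14$ and $-1\le\partial_xU\le1/\delta$, and $U(s_+,\delta y)=y$ for $|y|\le\frac14$. By \eqref{cross}, $\E w^2\le\eta+o(1)$ at time $s_+$. The second identity in \eqref{burg} then gives $2\int_{s_+}^{3/4}\nu\vartheta\,ds\le2\eta+o(1)$. By the first identity and \eqref{cross},
\[
\E\tilde V^2\ge\frac1{100}-2\eta-o(1)\qquad\text{on }[s_+,\tfrac34].
\]

\emph{Step 3: the mass spreads out.}
Let $\varphi\in C^2(\T)$ be nonnegative and equal to $x^2/2$ for $|x|\le\frac13$. Put $m(s)=\E\varphi(X_s)$. Then $m'=\E[\partial_x\varphi(X)\tilde V]$ and $m''=\E[\partial_x^2\varphi(X)\tilde V^2]$. By \eqref{cross} and $|\tilde V|\le1$, we have $|X_s|\le\frac13$ on $[s_+,\frac34]$ outside an event of probability $\eta+o(1)$. Consequently
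\[
m(s_+)\ge0,\qquad m'(s_+)\ge-C\eta-o(1),\qquad m''\ge\frac1{100}-C\eta-o(1)\quad\text{on }[s_+,\tfrac34].
\]
Thus $\liminf_{\eps\to0}m(\frac34)\ge\frac1{3200}-C\eta$. On the other hand, the integral of $\varphi$ is at most $C\eta$ for any probability measure with an atom of mass at least $1-\eta$ at the origin. Choosing $\eta$ small proves (ii). \qed

\appendix
\section{Proof of Proposition \ref{prop-ex}}

We follow the compactness method of \cite{KMT}, with the mollification of \cite{Sbook,SEA}, and pass to the limit in the equation for the square root as well. We fix $\eps$ and drop it from the notation.

\emph{Step 1: approximation.}
Let $\phi_n$ be the heat kernel on $\T^d$ at time $1/n$. In \eqref{kin}, replace the local velocity by
\[
u_n=\phi_n*U_n,\qquad U_n=\frac{\phi_n*j^n}{\phi_n*\rho^n},
\]
and replace the datum by its normalized restriction $f_0^n$ to $\{|v|\le n\}$. Since $\min\phi_n>0$, the force is Lipschitz on $\{|v|\le n\}$ and depends on the solution in a Lipschitz way for the $1$-Wasserstein distance. This set is invariant under the flow. The usual fixed point argument (see \cite{Sbook}) gives a global solution $f^n$, transported by a locally bi-Lipschitz flow. Its Jacobian is at least $e^{-\lambda t}$, where $\lambda=d(1/\eps+\|\psi\|_{L^\infty})$. The function $q^n=\sqrt{f^n}$ satisfies the equation in \eqref{adm} for the regularized field.

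For convex $\Psi$, two applications of Jensen's inequality give
\[
\int\rho^n\Psi(u_n)\le\int(\phi_n*\rho^n)\Psi(U_n)\le\int\Psi(v)f^n .
\]
So \eqref{convex} holds for $f^n$. Hence the energy and $\int\rho^n|u_n|^2$ are bounded, and $\int_{|v|>R}\omega f^n\to0$ as $R\to\infty$, uniformly in $n$ and $t$.

Let $f^{n,K}$ be the push-forward of $\min\{f_0^n,K\}$ by the same flow. Then $f^{n,K}\le\min\{f^n,Ke^{\lambda t}\}$, and $\|f^n-f^{n,K}\|_{L^1}\to0$ as $K\to\infty$, uniformly in $n$ and $t$. In particular $f^n$ is equi-integrable, locally uniformly in time. The equations give equicontinuity in time in the sense of distributions. Along a subsequence, $f^n(t)\rightharpoonup f(t)$ in $L^1$ and $q^n(t)\rightharpoonup q(t)$ in $L^2$ for every $t$. The limits are weakly continuous in time and take the right initial values. Moreover $f(t)\in\cP$ has bounded energy, and $q^2\le f$ by convexity.

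\emph{Step 2: strong convergence of the moments.}
We use the averaging lemma of DiPerna and Lions \cite{DL}. It states that if $g$, $g_0$, $g_1$ are bounded in $L^2_{t,x,v}$ and $\partial_tg+v\cdot\nabla_xg=g_0+\nabla_v\cdot g_1$, then $\int g\,\chi(v)\,dv$ is bounded in $H^{1/4}_{t,x}$ for every $\chi\in C_c^\infty$. Let $\varphi$ be a smooth function with compact support in $(0,\infty)\times\T^d\times\R^d$. The lemma applies to $\varphi q^n$ and to $\varphi f^{n,K}$, because $u_nq^n$ and $u_nf^{n,K}$ are bounded in $L^2$ on bounded time intervals. Hence $\int\varphi q^n\,dv$ and $\int\varphi f^n\,dv$ converge strongly in $L^1_{t,x}$. By the bound on the tails, $\rho^n$, $j^n$ and $E^n=\int|v|^2f^n\,dv$ converge in $L^1_{\rm loc}$ to the corresponding moments $\rho$, $j$, $E$ of $f$. So do their convolutions with $\phi_n$. Along a subsequence, $U_n\to j/\rho$ a.e. on $\{\rho>0\}$.

\emph{Step 3: passage to the limit.}
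The nonlocal terms converge, since $\psi*\rho^n(t)$ and $\psi*j^n(t)$ are bounded and converge uniformly in $x$. The remaining nonlinear terms have the form
\[
\iint u_n\cdot a^n\,dx\,dt=\iint U_n\cdot(\phi_n*a^n)\,dx\,dt,
\]
where $a^n=\int f^n\nabla_v\varphi\,dv$ or $a^n=\int q^n\nabla_v\varphi\,dv$. In the first case $|a^n|\le C\rho^n$, and in the second $|a^n|\le C\sqrt{\rho^n}$. Since $|U_n|^2\,\phi_n*\rho^n\le\phi_n*E^n$, in both cases
\[
|U_n\cdot(\phi_n*a^n)|\le C(\phi_n*E^n)^{1/2}(1+\phi_n*\rho^n)^{1/2}.
\]
The right-hand side converges in $L^1_{\rm loc}$ to a function that vanishes on $\{\rho=0\}$. On $\{\rho>0\}$ the integrand converges a.e., along a subsequence, to $(j/\rho)\cdot\lim a^n$. By dominated convergence we can pass to the limit in both equations. Thus $f$ is a weak solution and $q$ satisfies \eqref{adm}. \qed

\end{document}
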